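\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Taut}{\mathrm{Taut}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\ID}{\mathrm{I}\Delta_0}
\newcommand{\REF}{\mathrm{REF}}
\newcommand{\Log}{\mathit{log}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\LA}{\mathcal{L}_A}

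\title{The Truth of Propositional Tautologies\\ over Some Arithmetical Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tarski's compositional axioms for truth, with no induction for the truth predicate, are conservative over Peano Arithmetic. In 2010 C.~Cie\'sli\'nski asked whether they remain conservative when one adds that all propositional tautologies are true. We show that they do not. The resulting theory is exactly the theory $\CT_0$ of compositional truth with bounded induction, and it proves the consistency of Peano Arithmetic. B.~Wcis{\l}o had reached this conclusion under an additional axiom, the correctness of truth on all quantifier-free sentences.

The method has a parallel in the work of Z.~Adamowicz and S.~Salehi on Herbrand consistency: an evaluation on a long chain of ground terms contains a faithful copy of a much shorter initial segment. Together with a logarithmic shrinking argument, it gives the same result when the base theory is only $\ID+\Omega_1$.
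\end{abstract}

\section{Introduction}

By Tarski's theorem, truth for the language of arithmetic has to be introduced by a new predicate $T$. By G\"odel's second incompleteness theorem, any axioms for $T$ which let us argue that all theorems of Peano Arithmetic $\PA$ are true must have new arithmetical consequences. So one can measure a principle about truth by asking whether it is conservative over $\PA$. The starting point is the theory $\CT^-[\PA]$, which adds to $\PA$ Tarski's clauses for atomic sentences, connectives and quantifiers, but no induction for formulas containing $T$.

This theory is conservative, and its models can behave strangely: a disjunction of nonstandardly many copies of $0\neq0$ may be true in them. It is natural to exclude such behaviour by requiring truth to respect logic, and to ask what this costs. The most modest requirement of this kind is
\[
\Taut:\qquad\text{every instance of a propositional tautology is true.}
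\]
Cie\'sli\'nski \cite{Cie10b} asked whether $\CT^-[\PA]+\Taut$ is conservative over $\PA$. The results closest to this question are the following.

\medskip
\noindent$\bullet$ H.~Kotlarski, S.~Krajewski and A.~Lachlan \cite{KKL81} proved the conservativity of $\CT^-[\PA]$. Other proofs were given by A.~Enayat and A.~Visser \cite{EV15} and by G.~Leigh \cite{Lei15}.

\noindent$\bullet$ H.~Kotlarski \cite{Kot86} studied the theory $\CT_0$, obtained by adding induction for bounded formulas containing $T$. B.~Wcis{\l}o and M.~{\L}e{\l}yk \cite{WL17} showed that it is not conservative, and {\L}e{\l}yk \cite{Lel23} showed that it proves that all theorems of $\PA$ are true.

\noindent$\bullet$ C.~Cie\'sli\'nski proved that two principles stronger than $\Taut$ are not conservative: the truth of all theorems of \emph{first-order} logic \cite{Cie10a}, and the closure of truth under propositional \emph{derivations from true premises} \cite{Cie10b}.

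\noindent$\bullet$ A.~Enayat and F.~Pakhomov \cite{EP19} showed that $\CT_0$ follows from disjunctive correctness, which says that a finite disjunction is true if and only if one of its disjuncts is. Cie\'sli\'nski, {\L}e{\l}yk and Wcis{\l}o \cite{CLW23} proved that the ``only if'' half already gives $\CT_0$, while the ``if'' half is conservative. The conservative half is the one which visibly follows from $\Taut$.

\noindent$\bullet$ B.~Wcis{\l}o \cite{Wci24} gave a partial answer to the question. He derived $\CT_0$ from $\Taut$ together with the axiom that $T$ agrees with ordinary arithmetical truth on all quantifier-free sentences, including those of nonstandard length. As far as we know, the question for $\Taut$ alone has remained open.

\medskip
Here we prove that $\CT^-[\PA]+\Taut$ is $\CT_0$. In fact $\PA$ can be weakened to $\ID+\Exp$ (Theorem~\ref{mainexp}), and, with efficient numerals, to $\ID+\Omega_1$ (Theorem~\ref{mainomega}). No regularity axiom for $T$ is assumed.

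Our tool has an analogue in the study of Herbrand consistency. Adamowicz \cite{Ada02} and Salehi \cite{Sal10} work with \emph{evaluations}, that is, coded truth assignments to the atomic sentences built from a set of ground terms. In \cite{Sal10} this set contains long chains generated by unary function symbols. A chain of numerals forces the evaluation to contain an exact copy of a shorter initial segment of the model, and this copy is used to shrink witnesses logarithmically. Those evaluations satisfy all the available instances of the axioms of arithmetic. We show that a copy of an initial segment can be recovered from an evaluation which is known to be right on just \emph{two} atomic sentences, if the chain is exponentially longer than the segment. Two sentences are few enough for the compositional axioms to handle.

With this copy we build a single formula which selects any prescribed member of a given sequence of sentences. Using such a formula, followed by a quantifier, as a substitute for disjunction is the strategy of \cite{Wci24}. The passage from a correct disjunction to induction is the Visser--Yablo argument of \cite{EP19,CLW23}. What is new is the construction of the selecting formula from $\Taut$ alone, and the descent to bounded arithmetic.

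Section 2 fixes the theories and the coding. Section 3 studies evaluations on a chain of terms and answers Cie\'sli\'nski's question. Section 4 removes exponentiation from the base theory. Section 5 contains some conclusions and questions.

\section{Basic Definitions and Their Formalization}

We assume familiarity with the coding of syntax in Chapter V of \cite{HP98}.

\subsection{Compositional Truth}

The language of arithmetic is $\LA=\langle0,\s,+,\cdot,\leqslant\rangle$. The primitive logical symbols are $=,\neg,\vee,\exists$, and the others are abbreviations. We write $\exp(x)=2^x$, and $\exp^k$ for the $k$th iterate of $\exp$. The class $\Log^k$ consists of those $x$ for which $\exp^k(x)$ exists; it is closed downwards, and $\Log$ stands for $\Log^1$. The axiom $\Exp$ says that every number is in $\Log$. The axiom $\Omega_1$ amounts, over $\ID$, to the closure of $\Log$ under multiplication.

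\begin{convention}\label{coding}
All base theories contain $\ID+\Omega_1$, and syntactic objects are identified with their codes. The length of a string is proportional to the logarithm of its code. Polynomial time functions are provably total, and their defining equations are provable. In particular, a sequence of strings defined by a polynomial time recursion exists whenever the number of steps and the lengths of the strings are bounded by an element of $\Log$. The value of a closed term $t$ is denoted by $\val(t)$.
\end{convention}

\begin{convention}\label{numerals}
Each number $n$ has a numeral $\num n$, chosen in one of the two usual ways.

(U) Unary numerals: $\num0=0$ and $\num{n+1}=\s\num n$. These are allowed only when the base theory contains $\Exp$. In this case put $h(x)=\s x$ and $g(i)=i$.

(B) Binary numerals: $\num0=0$, $\num1=\s0$, and $\num{2n}=\s\s0\cdot\num n$, $\num{2n+1}=\s(\num{2n})$ for $n\geqslant1$. In this case put $h(x)=\s\s0\cdot x$ and $g(i)=2^i$.

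In both cases $h(x)$ is a term and $g$ is an injective function with a $\Delta_0$ graph. For $i\in\Log$ let $t_i$ be the numeral of $g(i)$, and let $h^d(x)$ be the $d$-fold iterate of $h(x)$. We call $t_0,t_1,t_2,\ldots$ the \emph{chain}. Its essential property is that
\begin{equation}\label{shift}
h^d(t_i)\ \text{ and }\ t_{i+d}\ \text{ are the same string of symbols.}
\end{equation}
\end{convention}

\begin{definition}
For an arithmetical theory $U$, the theory $\CT^-[U]$ in the language $\LA\cup\{T\}$ consists of $U$ and the following axioms. In them $r,t$ range over closed terms, and $\varphi,\psi,\exists v\,\theta$ over $\LA$-sentences.
\begin{itemize}
\item[(T0)] $T(x)$ implies that $x$ is an $\LA$-sentence.
\item[(T1)] $T(r=t)\leftrightarrow\val(r)=\val(t)$, and $T(r\leqslant t)\leftrightarrow\val(r)\leqslant\val(t)$.
\item[(T2)] $T(\neg\varphi)\leftrightarrow\neg T(\varphi)$.
\item[(T3)] $T(\varphi\vee\psi)\leftrightarrow T(\varphi)\vee T(\psi)$.
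\item[(T4)] $T(\exists v\,\theta)\leftrightarrow\exists n\,T(\theta[\num n/v])$.
\end{itemize}
The theory $\CT_0$ is $\CT^-[\PA]$ plus induction for the bounded formulas of $\LA\cup\{T\}$.
\end{definition}

\begin{remark}\label{variants}
Many authors add a regularity axiom, saying that truth is unaffected when closed terms are replaced by terms of the same value. Our equivalences remain valid when this axiom is added to both sides. In its presence, (T4) is equivalent to the version which quantifies over all closed terms. Axiom (T0) has no effect on arithmetical consequences, since $T$ can always be restricted to sentences.
\end{remark}

Let $(\M,T)\models\CT^-[\ID+\Omega_1]$. The axioms allow us to move $T$ through any \emph{standard} number of connectives and quantifiers, and we shall use them only in this way.

\begin{definition}
Let $\theta(x)\in\M$ be a possibly nonstandard formula with no free variable other than $x$. Put
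\[
P_\theta=\{n\in\M\mid T(\theta(\num n))\}.
\]
Let $F$ be a standard formula of $\LA\cup\{P\}$, where $P$ is a unary predicate symbol. The formula $F[\theta]\in\M$ results from $F$ by replacing each subformula $P(r)$ with
\[
\exists y\,\bigl(y=r\wedge\exists x\,(x=y\wedge\theta(x))\bigr),
\]
where $y$ is a variable different from $x$ and not occurring in $r$.
\end{definition}

\begin{lemma}\label{transfer}
For every standard formula $F(z_1,\ldots,z_k)$ of $\LA\cup\{P\}$ and all $n_1,\ldots,n_k\in\M$,
\[
T\bigl(F[\theta](\num{n_1},\ldots,\num{n_k})\bigr)\iff(\M,P_\theta)\models F(n_1,\ldots,n_k).
\]
\end{lemma}
\begin{proof}
Use induction on $F$, outside the model. Arithmetical atoms are covered by (T1). For an atom $P(r)$, the axioms show that the left side holds if and only if there are $m,l$ with $m=r(n_1,\ldots,n_k)$, $l=m$ and $T(\theta(\num l))$. This is the right side. The induction steps are (T2), (T3) and (T4).
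\end{proof}

\subsection{Evaluations and Tautologies}

\begin{definition}
An \emph{evaluation} is a coded function $p$ from a finite set of propositional variables to $\{0,1\}$. The relation $p\models\tau$, for a propositional formula $\tau$ in those variables, is defined as usual. We call $\tau$ a \emph{tautology} if every evaluation of its variables satisfies it. An \emph{instance} of $\tau$ is obtained by substituting for its variables the members of a coded sequence of $\LA$-sentences. The axiom $\Taut$ says:
\begin{quote}
if $\tau$ is a tautology in $m$ variables and $m\in\Log^2$, then $T$ holds of every instance of $\tau$.
\end{quote}
\end{definition}

The condition $m\in\Log^2$ says that the truth table of $\tau$ exists. Under $\Exp$ it is vacuous, and $\Taut$ is the usual statement that all sentences provable in propositional logic are true. Without $\Exp$, the condition only makes the axiom weaker.

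The next example shows where the difficulty lies.

\begin{example}\label{naive}
Given sentences $\varphi_0,\ldots,\varphi_c$, we want a formula which at its $a$th argument has the truth value of $\varphi_a$. The obvious candidate is
\[
\theta(x)=\bigvee_{j\leqslant c}(x=\num j\wedge\varphi_j).
\]
The sentence $(\num a=\num a\wedge\varphi_a)\to\theta(\num a)$ is an instance of a tautology, so $T(\varphi_a)$ implies $T(\theta(\num a))$. For the converse we would like to know that $\bigwedge_{j\leqslant c,\,j\neq a}\num a\neq\num j$ is true. Each conjunct is true by (T1), but without induction we cannot pass to the conjunction. The extra axiom of \cite{Wci24} supplies sentences of this kind. Without it, we need a formula whose behaviour follows tautologically from a standard number of true hypotheses.
\end{example}

\section{Evaluations on a Chain of Terms}

Throughout this section $(\M,T)$ is a model of $\CT^-[\ID+\Omega_1]+\Taut$. We call $c\in\M$ \emph{small} if $c\in\Log^4$. If $\M\models\Exp$ then every number is small, and a reader interested only in $\PA$ can skip the estimates of size.

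\subsection{Recovering an Initial Segment}

Let $c$ be small, and put $N=c!$. Take propositional variables $u_0,\ldots,u_{2c+N}$ and $r_0,\ldots,r_c$. For $a,j\leqslant c$ define
\begin{align*}
E_{a,j}&=\bigwedge_{d\leqslant c+N}(u_{a+d}\leftrightarrow u_{j+d}),\\
\tau_a&=(u_c\wedge\neg u_{c+N})\to\Bigl(\Bigl(\,\bigvee_{j\leqslant c}(E_{a,j}\wedge r_j)\Bigr)\leftrightarrow r_a\Bigr).
\end{align*}
Long conjunctions and disjunctions are bracketed to the left.

The number of variables is $c!+3c+2$. For $c\geqslant2$ this is at most $\exp^2(c)$. Indeed, the bound holds at $c=2$, and passing from $c$ to $c+1$ multiplies the left side by at most $c+1$ while it squares the right side. Since $\exp^2(c)\in\Log^2$, the formulas above exist, and $\tau_a$ has few enough variables for $\Taut$ to apply. For $c<2$ everything is standard.

\begin{lemma}\label{period}
In $\M$, if an evaluation $p$ satisfies $u_c\wedge\neg u_{c+N}$, then for all $a,j\leqslant c$,
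\[
p\models E_{a,j}\iff a=j.
\]
Consequently, $\tau_a$ is a tautology for every $a\leqslant c$.
\end{lemma}
\begin{proof}
Every evaluation satisfies $E_{a,a}$. Suppose that $p\models E_{a,j}$ and $a\neq j$. By symmetry we may assume $a<j$. Put $e=j-a$. Then
\[
p(u_n)=p(u_{n+e})\qquad\text{whenever }a\leqslant n\leqslant a+c+N,
\]
and in particular whenever $c\leqslant n\leqslant c+N$. Since $1\leqslant e\leqslant c$, the number $e$ divides $N$. Bounded induction on $k\leqslant N/e$ gives $p(u_{c+ke})=p(u_c)$. For $k=N/e$ we get $p(u_{c+N})=p(u_c)$, contrary to the hypothesis.

So, under any evaluation which satisfies the antecedent of $\tau_a$, the long disjunction in $\tau_a$ has the same value as $r_a$.
\end{proof}

The induction in this proof is about the coded object $p$ and does not involve $T$.

\begin{remark}
An exponentially long chain is needed for this argument. If $e$ does not divide $k-i$, then the evaluation which gives $u_n$ the value $1$ exactly when $n\equiv i\pmod e$ has period $e$ and satisfies $u_i\wedge\neg u_k$. Thus two values can exclude all the periods $1,\ldots,c$ only if their distance is a common multiple of $1,\ldots,c$.
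\end{remark}

We now read $u_n$ as the atomic sentence $t_n=t_c$. By \eqref{shift}, the dependence of $E_{a,j}$ on $a$ can then be expressed by a first-order variable.

\begin{definition}
Let $\bar\varphi=\langle\varphi_0,\ldots,\varphi_c\rangle$ be a coded sequence of sentences, where $c$ is small. Its \emph{selector} is the formula
\[
\Theta_{\bar\varphi}(x)=\bigvee_{j\leqslant c}\Bigl(\,\bigwedge_{d\leqslant c+c!}\bigl(h^d(x)=t_c\ \leftrightarrow\ t_{j+d}=t_c\bigr)\ \wedge\ \varphi_j\Bigr).
\]
Let $R(x,y)$ be the standard formula $\exists i\leqslant y\,(x=g(i))$, and put
\[
\Or(\bar\varphi)=\exists x\,\bigl(R(x,\num c)\wedge\Theta_{\bar\varphi}(x)\bigr).
\]
\end{definition}

Each $\varphi_j$ is used just once in $\Or(\bar\varphi)$. The rest of that sentence has length bounded by a fixed polynomial in $\exp^2(c)$. So both formulas exist in $\M$.

\begin{theorem}\label{select}
For $\bar\varphi$ as above and all $a\leqslant c$,
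\[
T\bigl(\Theta_{\bar\varphi}(t_a)\bigr)\iff T(\varphi_a).
\]
\end{theorem}
\begin{proof}
In $\tau_a$ substitute $t_n=t_c$ for $u_n$, and $\varphi_j$ for $r_j$. By \eqref{shift}, the sentence substituted for $u_{a+d}$ is literally $h^d(t_a)=t_c$. The resulting instance is therefore
\[
\bigl(t_c=t_c\ \wedge\ \neg\,t_{c+N}=t_c\bigr)\to\bigl(\Theta_{\bar\varphi}(t_a)\leftrightarrow\varphi_a\bigr).
\]
It is true by Lemma~\ref{period} and $\Taut$. It is also a standard Boolean combination of four sentences. By (T1) and the injectivity of $g$, the sentence $t_c=t_c$ is true and $t_{c+N}=t_c$ is not. The conclusion follows by (T2) and (T3).
\end{proof}

\begin{corollary}\label{or}
$T(\Or(\bar\varphi))$ holds if and only if $T(\varphi_a)$ holds for some $a\leqslant c$.
\end{corollary}
\begin{proof}
By the compositional axioms and Lemma~\ref{transfer} for $R$, the sentence $\Or(\bar\varphi)$ is true if and only if $T(\Theta_{\bar\varphi}(\num n))$ holds for some $n$ of the form $g(a)$ with $a\leqslant c$. The numeral of $g(a)$ is $t_a$, so Theorem~\ref{select} applies.
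\end{proof}

The next argument is a version of the one used in \cite{EP19,CLW23}, with $\Or$ in place of ordinary disjunction.

\begin{theorem}\label{least}
Let $\langle\varphi_0,\ldots,\varphi_c\rangle$ be a coded sequence of sentences, where $c$ is small. If $T(\varphi_k)$ holds for some $k\leqslant c$, then there is a least such $k$.
\end{theorem}
\begin{proof}
Define in $\M$ the sentences
\[
\chi_0=\varphi_0,\qquad\chi_{j+1}=\varphi_{j+1}\wedge\neg\Or(\langle\chi_0,\ldots,\chi_j\rangle)\quad(j<c).
\]
We first check that this sequence exists. Let $\ell\in\Log$ bound the lengths of the $\varphi_i$, and let $L_j$ be the total length of $\chi_0,\ldots,\chi_j$. There is $K\in\Log$, polynomial in $\exp^2(c)$, such that $L_{j+1}\leqslant2L_j+\ell+K$. Hence $L_j\leqslant(2^{j+1}-1)(\ell+K)$. For $j\leqslant c$ these bounds lie below one element of $\Log$, so Convention~\ref{coding} applies.

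Corollary~\ref{or} gives, for each $j\leqslant c$,
\begin{equation}\label{chi}
T(\chi_j)\iff T(\varphi_j)\ \text{ and }\ \neg T(\chi_i)\text{ for all }i<j.
\end{equation}
No induction is needed for this: each $j$ is zero or a successor.

Suppose that $T(\varphi_k)$ holds. By \eqref{chi}, either $\chi_k$ or an earlier $\chi_j$ is true. Fix $j\leqslant k$ with $T(\chi_j)$. Then $\varphi_j$ is true, and no $\chi_i$ with $i<j$ is true. If $\varphi_i$ were true for some $i<j$, the right side of \eqref{chi} would hold at $i$, and so $\chi_i$ would be true. Thus $j$ is the least index of a true $\varphi_j$.
\end{proof}

\begin{corollary}\label{smallind}
Let $\theta(x)\in\M$, and let $F(z)$ be a standard formula of $\LA\cup\{P\}$, possibly with parameters from $\M$. If
\[
(\M,P_\theta)\models F(0)\wedge\forall z\,(F(z)\to F(z+1)),
\]
then $(\M,P_\theta)\models F(c)$ for every small $c$.
\end{corollary}
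\begin{proof}
Replace the parameters by their numerals, and consider the coded sequence of sentences $\neg F[\theta](\num n)$ for $n\leqslant c$. If $F(c)$ failed, Lemma~\ref{transfer} and Theorem~\ref{least} would give a least $n$ at which $F$ fails. This $n$ could be neither zero nor a successor.
\end{proof}

\subsection{The Main Theorem for $\ID+\Exp$}

\begin{theorem}\label{mainexp}
With either kind of numerals, the theories $\CT^-[\ID+\Exp]+\Taut$, $\CT^-[\PA]+\Taut$ and $\CT_0$ are equivalent. They prove $\Con(\PA)$, and so they are not conservative over $\PA$, even for $\Pi_1$ sentences.
\end{theorem}

We divide the proof into four lemmas. In the first three, we assume in addition that $\M\models\Exp$.

\begin{lemma}\label{fullind}
For every $\theta(x)\in\M$, the structure $(\M,P_\theta)$ satisfies induction for all formulas of $\LA\cup\{P\}$. In particular $\M\models\PA$.
\end{lemma}
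\begin{proof}
Every number is small, so this is Corollary~\ref{smallind}.
\end{proof}

\begin{lemma}\label{bounded}
$(\M,T)$ satisfies induction for the bounded formulas of $\LA\cup\{T\}$.
\end{lemma}
\begin{proof}
Fix a bounded formula $\delta(z)$ with parameters, and a number $n$. Since terms are monotone, there is $b\in\M$ such that the truth values of $\delta(z)$ for $z\leqslant n$ depend only on $T\cap[0,b]$. For $a\leqslant b$, let $\varphi_a$ be $a$ if $a$ is a sentence, and $0\neq0$ otherwise. Put $\theta=\Theta_{\bar\varphi}$. By (T0) and Theorem~\ref{select},
\[
T(a)\iff g(a)\in P_\theta\qquad(a\leqslant b).
\]
So $\{z\leqslant n\mid\delta(z)\}$ is definable in $(\M,P_\theta)$. By Lemma~\ref{fullind}, induction for $\delta$ holds up to $n$.
\end{proof}

It is known that $\CT_0$ proves $\Con(\PA)$ \cite{WL17,Lel23}. We give a direct proof in our setting, so that nothing depends on conventions about numerals or regularity. The use of nonstandard formulas as partial truth definitions follows \cite{WL17}.

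\begin{lemma}\label{con}
$\M\models\Con(\PA)$.
\end{lemma}
\begin{proof}
An assignment is a finite sequence of numbers, and variables beyond its length receive the value $0$. Let $\Gamma(x)$ be the standard formula of $\LA\cup\{P\}$ which says that $x=\langle\varphi,\alpha\rangle$ for a formula $\varphi$ and an assignment $\alpha$, and that one of the following holds:
\begin{itemize}
\item $\varphi$ is atomic and is true under $\alpha$;
\item $\varphi=\neg\psi$ and $\neg P(\langle\psi,\alpha\rangle)$;
\item $\varphi=\psi\vee\psi'$ and $P(\langle\psi,\alpha\rangle)\vee P(\langle\psi',\alpha\rangle)$;
\item $\varphi=\exists v\,\psi$ and $\exists n\,P(\langle\psi,\alpha[n/v]\rangle)$.
\end{itemize}
In $\M$ define $\theta_0(x)$ to be $x\neq x$, and $\theta_{k+1}=\Gamma[\theta_k]$. Write $P_k$ for $P_{\theta_k}$. By Lemma~\ref{transfer}, for all $k,n\in\M$,
\begin{equation}\label{step}
n\in P_{k+1}\iff(\M,P_k)\models\Gamma(n).
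\end{equation}

Atomic formulas have height $0$, and the height of any other formula is one more than the maximal height of its immediate subformulas. Let $H(x,y)$ say that $x=\langle\varphi,\alpha\rangle$ for a formula $\varphi$ of height less than $y$. Consider the sentences
\[
\sigma_k=\forall x\,\bigl(H(x,\num k)\to(\theta_k(x)\leftrightarrow\theta_{k+1}(x))\bigr).
\]
Then $T(\sigma_k)$ means that $P_k$ and $P_{k+1}$ agree on formulas of height less than $k$. This is vacuous for $k=0$. On a formula of height less than $k+1$, the formula $\Gamma$ consults $P$ only at heights less than $k$. So, by \eqref{step}, $T(\sigma_k)$ implies $T(\sigma_{k+1})$. Theorem~\ref{least}, applied to the sentences $\neg\sigma_k$, now shows that every $\sigma_k$ is true.

It follows from this and \eqref{step} that $P_k$ satisfies Tarski's conditions for all formulas of height less than $k$. Moreover, $(\M,P_k)$ has full induction by Lemma~\ref{fullind}.

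Let $\pi\in\M$ be a proof in $\PA$, and take $k$ above the heights of its formulas. The usual soundness argument can be carried out in $(\M,P_k)$. The logical axioms and the axioms of Robinson's arithmetic are satisfied by every assignment. So is each induction axiom in $\pi$, by induction for the formula $P(\langle\varphi,\alpha[z/v]\rangle)$. The rules preserve this property, so by induction every line of $\pi$ has it. Hence $\pi$ does not end with $0\neq0$.
\end{proof}

\begin{lemma}\label{converse}
$\CT_0\vdash\Taut$.
\end{lemma}
\begin{proof}
Work in $\CT_0$. Let $\tau$ be a tautology, and substitute sentences $\varphi_i$ for its variables. Choose $b$ above the resulting instances of all the subformulas of $\tau$. By bounded induction, the set $X=T\cap[0,b]$ is coded. Let $p$ give the $i$th variable the value $1$ exactly when $\varphi_i\in X$. By (T2), (T3) and induction on subformulas, $p$ satisfies a subformula of $\tau$ if and only if its instance belongs to $X$. Since $p\models\tau$, the instance of $\tau$ is true.
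\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainexp}]
By Lemmas~\ref{fullind} and \ref{bounded}, every model of $\CT^-[\ID+\Exp]+\Taut$ satisfies $\CT_0$. By Lemma~\ref{converse}, $\CT_0$ contains $\CT^-[\PA]+\Taut$, which in turn contains $\CT^-[\ID+\Exp]+\Taut$. So the three theories are equivalent. They prove $\Con(\PA)$ by Lemma~\ref{con}, and $\PA$ does not by G\"odel's theorem.
\end{proof}

We can also identify the arithmetical consequences. Let $\REF^0(\PA)=\PA$, let $\REF^{n+1}(\PA)$ be $\PA$ plus the uniform reflection schema for $\REF^n(\PA)$, and let $\REF^\omega(\PA)$ be the union of these theories. By the results of Kotlarski and {\L}e{\l}yk \cite{Kot86,Lel23}, the arithmetical consequences of $\CT_0$ are axiomatized by $\REF^\omega(\PA)$. Here $\CT_0$ is taken in its customary formulation, with unary numerals and, if desired, regularity. For that formulation we obtain the following.

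\begin{corollary}
The arithmetical consequences of $\CT^-[\PA]+\Taut$ are those of $\REF^\omega(\PA)$. A countable recursively saturated model of $\PA$ has a compositional truth predicate under which all tautologies are true if and only if it satisfies $\REF^\omega(\PA)$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{mainexp}. The second follows from the first, because countable recursively saturated models are resplendent \cite{Kay91}.
\end{proof}

\section{Tautologies over $\ID+\Omega_1$}

In this section the numerals are binary, since unary numerals need not exist.

\subsection{The Role of $\Exp$}

We used $\Exp$ to know that every number is small. A selector for $c+1$ sentences involves more than $c!$ terms of the chain, the truth table of $\tau_a$ is exponentially larger again, and the sentences $\chi_j$ at least double in total length at each step. So over $\ID+\Omega_1$, the results of Section 3.1 give induction only up to the elements of $\Log^4$.

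This induction, however, holds for formulas of arbitrary quantifier complexity. That is enough to move every element of $\Log^4$ into $\Log^5$. In \cite{Ada02,Sal10} a witness is shrunk by one logarithm by passing to a Herbrand model. Here the shrinking takes place inside the given model, and it forces exponentiation to be total.

\subsection{The Main Theorem for $\ID+\Omega_1$}

Call a formula $J(x)$ \emph{inductive} if $\ID\vdash J(0)\wedge\forall x\,(J(x)\to J(x+1))$. The next lemma is Solovay's shortening of cuts (see \cite{HP98}). We include the short proof.

\begin{lemma}\label{shorten}
For each standard $k$ there is an inductive formula $J_k(x)$ such that $\ID$ proves $J_k(x)\to x\in\Log^k$.
\end{lemma}
\begin{proof}
Let $J_0(x)$ be $x=x$, and let $J_{k+1}(x)$ be
\[
\exists z\,\bigl(z=2^x\wedge\forall y\,(J_k(y)\to J_k(y+z))\bigr).
\]
If $J_k$ is inductive then $J_{k+1}(0)$ holds. If $J_k$ is closed under adding $z=2^x$, then it is closed under adding $2z=2^{x+1}$. So $J_{k+1}$ is inductive. Taking $y=0$, we see that $J_{k+1}(x)$ implies $J_k(2^x)$. By induction on $k$, it therefore implies that $\exp^{k+1}(x)$ exists.
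\end{proof}

\begin{theorem}\label{mainomega}
With binary numerals, $\CT^-[\ID+\Omega_1]+\Taut$ is equivalent to $\CT_0$. In particular it proves $\Exp$, all the axioms of $\PA$, and $\Con(\PA)$.
\end{theorem}
\begin{proof}
Let $(\M,T)\models\CT^-[\ID+\Omega_1]+\Taut$. By Theorem~\ref{mainexp}, it suffices to show that $\M\models\Exp$.

Corollary~\ref{smallind}, applied to the arithmetical formula $J_5$, shows that $J_5(c)$ holds for every $c\in\Log^4$. Let $y\geqslant16$ be in $\M$. By bounded induction there is a greatest $c\leqslant y$ such that $\exp^4(c)$ exists and is at most $y$. This $c$ is small, so $J_5(c)$ holds, and hence so does $J_5(c+1)$. Thus $\exp^5(c+1)$ exists; that is, $\exp^4(c+1)\in\Log$. By the choice of $c$ we have $y<\exp^4(c+1)$. Therefore $y\in\Log$.
\end{proof}

\section{Conclusions}

Cie\'sli\'nski's question has a negative answer. Over the compositional axioms, the truth of propositional tautologies is as strong as the closure of truth under propositional derivations, or as bounded induction for the truth predicate. In particular, the quantifier-free correctness assumed in \cite{Wci24} is a consequence of $\Taut$. The proof rests on the following points.

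\medskip
\noindent(1) A position $a\leqslant c$ in the chain is recognized by comparing the truth values that follow it with those that follow $j$. Agreement is a tautology when $j=a$, whether or not the values are the correct ones.

\noindent(2) Agreement for $j\neq a$ produces a period dividing $c!$. So one true and one false atomic sentence exclude all the wrong positions at once.

\noindent(3) Only the tautologies $\tau_a$ are used. They form one explicit family, with a bounded number of alternations of connectives.

\noindent(4) The exponential cost of (2) does no harm in bounded arithmetic, because induction on $\Log^4$ for all formulas shrinks $\Log^4$ into $\Log^5$.

\medskip
Our argument covers the quantifier axiom (T4) with or without regularity, and the quantifier axiom over closed terms with regularity (Remark~\ref{variants}). It depends on the witnesses being numerals that satisfy the literal identity \eqref{shift}. Two neighbouring formulations are therefore not settled by it.

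\begin{question}
Is $\Taut$ conservative if the quantifier axiom ranges over all closed terms and no regularity is assumed?
\end{question}

\begin{question}
Is $\Taut$ conservative over compositional truth for a language without function symbols, such as that of set theory, in which every object is named by its own constant?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ada02} Z.~Adamowicz, Herbrand consistency and bounded arithmetic, \emph{Fundamenta Mathematicae} 171 (2002) 279--292.

\bibitem{Cie10a} C.~Cie\'sli\'nski, Truth, conservativeness, and provability, \emph{Mind} 119 (2010) 409--422.

\bibitem{Cie10b} C.~Cie\'sli\'nski, Deflationary truth and pathologies, \emph{Journal of Philosophical Logic} 39 (2010) 325--337.

\bibitem{CLW23} C.~Cie\'sli\'nski, M.~{\L}e{\l}yk and B.~Wcis{\l}o, The two halves of disjunctive correctness, \emph{Journal of Mathematical Logic} 23 (2023).

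\bibitem{EP19} A.~Enayat and F.~Pakhomov, Truth, disjunction, and induction, \emph{Archive for Mathematical Logic} 58 (2019) 753--766.

\bibitem{EV15} A.~Enayat and A.~Visser, New constructions of satisfaction classes, in: \emph{Unifying the Philosophy of Truth}, Springer (2015) 321--335.

\bibitem{HP98} P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, second printing (1998).

\bibitem{Kay91} R.~Kaye, \emph{Models of Peano Arithmetic}, Oxford University Press (1991).

\bibitem{Kot86} H.~Kotlarski, Bounded induction and satisfaction classes, \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 32 (1986) 531--544.

\bibitem{KKL81} H.~Kotlarski, S.~Krajewski and A.~H.~Lachlan, Construction of satisfaction classes for nonstandard models, \emph{Canadian Mathematical Bulletin} 24 (1981) 283--293.

\bibitem{Lei15} G.~E.~Leigh, Conservativity for theories of compositional truth via cut elimination, \emph{Journal of Symbolic Logic} 80 (2015) 845--865.

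\bibitem{Lel23} M.~{\L}e{\l}yk, Model theory and proof theory of the global reflection principle, \emph{Journal of Symbolic Logic} 88 (2023) 738--779.

\bibitem{Sal10} S.~Salehi, Herbrand consistency of some arithmetical theories, arXiv:1005.2654 (2010).

\bibitem{Wci24} B.~Wcis{\l}o, Compositional truth with propositional tautologies and quantifier-free correctness, \emph{Archive for Mathematical Logic} 63 (2024) 239--257.

\bibitem{WL17} B.~Wcis{\l}o and M.~{\L}e{\l}yk, Notes on bounded induction for the compositional truth predicate, \emph{Review of Symbolic Logic} 10 (2017) 455--480.

\end{thebibliography}

\end{document}
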